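\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,url}

\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Entanglement swapping, local states and elements~of~reality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several tests of local realism based on entanglement swapping have
turned out to admit local explanations. Here, we ask how far such
explanations extend when the two sources emit noisy singlets. If the
middle participant always performs the same Bell measurement, we give a
model with independent sources for all projective measurements of the
other two, up to a total visibility of $7/16$; the published model
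reaches $1/4$. Our main result concerns a middle participant who chooses
among finitely many Bell measurements. We prove that two noisy singlets,
each of which has a local model, can then violate an ordinary
three-participant Bell inequality. No independence of the sources is
assumed. The known star-network construction needs nine or ten copies to
activate these states, and two is the least possible number. The proof
shows that the inequality exists but does not exhibit it.
\end{abstract}

\section{Introduction}\label{sec:intro}

Erwin Schr\"odinger~\cite{schrodinger} called entanglement ``the
characteristic trait of quantum mechanics'', and John~S.\
Bell~\cite{bell} showed that it can produce correlations that no
local-hidden-variable (LHV) model explains. It does not always do so.
Reinhard~F.\ Werner~\cite{werner} considered the noisy singlets
\begin{equation}
\rho_v=v\,\ket{\psi^-}\bra{\psi^-}+(1-v)\,\frac{I}{4},
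\end{equation}
which are entangled for every visibility $v>1/3$, and gave an LHV model
for all projective measurements at $v=1/2$. Antonio Ac\'in, Nicolas
Gisin and Benjamin Toner~\cite{agt} proved that such a model exists
exactly when
\begin{equation}
v\le v_*:=1/K_G(3),
\end{equation}
where $K_G(3)$ is the Grothendieck constant of order three. It is known
that $0.6875\lesssim v_*\lesssim0.6961$~\cite{designolle23}, and the
latest computations, reported in~\cite{capibara}, give
$0.69193<v_*<0.69236$. According to a very recent computer-assisted
proof~\cite{zzbc}, the threshold is the same for general measurements.

Can entanglement swapping~\cite{zzhe} reveal nonlocality that the
individual sources do not show? The question calls for care. Anne
Broadbent and Andr\'e Allan M\'ethot~\cite{bm} gave an LHV model for a
swapping experiment that had been put forward as a refutation of local
realism~\cite{ghz}. They also stressed that two particles held by one
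participant may exchange hidden information, so that a proof may not
simply assign a separate element of reality to each of them.

For Werner states, the known positive answers use many sources. A
central participant who shares $N$ copies of $\rho_v$ with $N$ others can
prepare a nonlocal state for them when $v>(2/\pi)2^{1/N}$~\cite{sen}.
Daniel Cavalcanti, Mafalda Almeida, Valerio Scarani and
Ac\'in~\cite{casa} observed that this \emph{activates} local states once
$N\ge21$. Better lower bounds on $v_*$ reduced the number to
ten~\cite{dvp}, and the bound quoted above makes it nine. Every $v>1/2$
can be reached with an unspecified number of participants~\cite{pgq},
and two participants suffice if they hold sufficiently many
copies~\cite{palazuelos,cabv}. A single copy can be used if one of its
qubits is sent through a quantum channel to two further
participants~\cite{bhc}; we consider only experiments in which everyone
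measures the particles received from the sources.

With two sources, the results for Werner states have been negative.
Three-participant schemes for other states~\cite{crs,klobus} work by
leaving the outer participants with a nonlocal state, but swapping two
copies of $\rho_v$ leaves them with visibility only $v^2$. One can add
the hypothesis of \emph{bilocality}, namely that the hidden variables of
the two sources are independent~\cite{bgp,brgp}. Even then, the standard
inequality is violated only for $v>1/\sqrt2$, where each source is
already nonlocal. Gisin and his coauthors~\cite{gmtrb} proved that this
inequality cannot activate any two-qubit state when a Bell measurement
is used, and singled out activation under independent sources as a
central open question.

We show that two copies of a local Werner state suffice, and that the
independence hypothesis is not needed. In Section~\ref{sec:fixed}, we
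describe the experiment and extend the model of~\cite{bm} to independent
sources and arbitrary projective measurements. In
Section~\ref{sec:choice}, we let the middle participant choose his
measurement and prove our main result, Theorem~\ref{thm:main}. The proof
rests on a property of optimal LHV models that we establish in
Section~\ref{sec:ties}. We close with a discussion of what remains open.

\section{Swapping with a fixed measurement}\label{sec:fixed}

In the model of Broadbent and M\'ethot~\cite{bm}, the outer participants
have two possible measurements. The middle participant multiplies their
hidden values and announces the Bell state that fits the products. Cyril
Branciard, Denis Rosset, Gisin and Stefano Pironio~\cite{brgp} later
considered all projective measurements. They gave a bilocal model for
total visibility $1/4$ and proved that none exists above $1/2$. We show
that the multiplication rule, suitably randomized, closes three quarters
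of this gap.

The scheme is as follows. Bob shares $\rho_{v_1}$ with Alice and
$\rho_{v_2}$ with Charlie, and we put $V=v_1v_2$. For a point $x$ of the
unit sphere $S$, write $\sigma_x=x\cdot\vec\sigma$. Alice measures
$\sigma_x$ and Charlie measures $\sigma_z$, for directions $x,z\in S$,
with outcomes $a,c\in\{-1,1\}$. Bob's setting $y$ consists of two
right-handed orthonormal frames, $(u_1,u_2,u_3)$ and $(w_1,w_2,w_3)$. He
measures the three commuting observables
$\sigma_{u_k}\otimes\sigma_{w_k}$, which amounts to rotating each qubit
and measuring in the Bell basis. His outcomes $b_k\in\{-1,1\}$ always
satisfy
\begin{equation}\label{eq:parity}
b_1b_2b_3=-1,
\end{equation}
and the four possible triples $b$ label the four Bell states. The
projector for $b$ is
$\frac14(I+\sum_kb_k\,\sigma_{u_k}\otimes\sigma_{w_k})$, so quantum
mechanics predicts
\begin{equation}\label{eq:P}
P_V(a,b,c|x,y,z)=\frac1{16}\Big(1+Vac\sum_{k=1}^3
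b_k\,(x\cdot u_k)(z\cdot w_k)\Big).
\end{equation}
An LHV model is a decomposition of $P_V$ as an average of
$P(a|x,\Lambda)P(b|y,\Lambda)P(c|z,\Lambda)$ over a variable $\Lambda$
that is independent of the settings. It is bilocal if
$\Lambda=(\lambda,\lambda')$ with independent components, where Alice
uses only $\lambda$ and Charlie only~$\lambda'$.

\begin{theorem}\label{thm:model}
If Bob's setting is fixed and $V\le7/16$, then $P_V$ has a bilocal model
valid for all $x,z\in S$.
\end{theorem}

\begin{proof}
Use Bob's two frames as coordinates for $x$ and $z$. We need
$\E[acb_k]=Vx_kz_k$, while $a$, $c$, $ac$, $b_k$, $ab_k$ and $cb_k$ must
have mean zero. Since Alice can add noise, we may take $V=7/16$.

Let $\lambda$ be a random permutation of $(1,1,\frac35)$ and $\lambda'$ a
random permutation of $(1,\frac58,\frac58)$, with an independent uniform
sign on every coordinate. We claim that for all $p\in\mathbb{R}^3$,
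\begin{equation}\label{eq:support}
\E|p\cdot\lambda|\ge\frac{1}{\sqrt2}\,|p|,\qquad
\E|p\cdot\lambda'|\ge\frac{7}{8\sqrt2}\,|p|.
\end{equation}
By symmetry, take $p=(1,s,t)$ with $1\ge s\ge t\ge0$. For $r_i\ge0$, the
mean of $|\pm r_1\pm r_2\pm r_3|$ is
$m(r_1,r_2,r_3)=\max\{r_1,r_2,r_3,\frac12(r_1+r_2+r_3)\}$. Three times
the left-hand sides of~\eqref{eq:support} are therefore
\begin{align*}
H&=m(1,s,\tfrac35t)+m(1,\tfrac35s,t)+m(\tfrac35,s,t),\\
H'&=m(1,\tfrac58s,\tfrac58t)+m(\tfrac58,s,\tfrac58t)
 +m(\tfrac58,\tfrac58s,t).
\end{align*}
Cut the triangle $1\ge s\ge t\ge0$ along the lines on which one argument
of some $m$ equals the sum of the other two. For $H$ these are
$s+\frac35t=1$, $\frac35s+t=1$ and $s\pm t=\frac35$. For $H'$ they are
$s+t=\frac85$, $\frac58s+t=\frac58$ and $s\pm\frac58t=\frac58$. Each
function is affine on its cells and $|p|$ is convex, so it suffices to
check $H^2/|p|^2\ge9/2$ and $H'^2/|p|^2\ge441/128$ at the vertices.
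Table~\ref{table:vertices} does this.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$(s,t)$ & $H$ & $H^2/|p|^2$ & $(s,t)$ & $H'$ & $H'^2/|p|^2$\\ \hline
$(0,0)$ & $13/5$ & $6.76$ & $(0,0)$ & $9/4$ & $5.06$\\
$(3/5,0)$ & $13/5$ & $4.97$ & $(5/8,0)$ & $9/4$ & $3.64$\\
$(3/10,3/10)$ & $13/5$ & $5.72$ & $(5/13,5/13)$ & $9/4$ & $3.90$\\
$(1,0)$ & $3$ & $9/2$ & $(1,0)$ & $21/8$ & $441/128$\\
$(17/20,1/4)$ & $57/20$ & $4.55$ & $(65/89,15/89)$ & $1677/712$ & $3.55$\\
$(5/8,5/8)$ & $117/40$ & $4.80$ & $(4/5,4/5)$ & $117/40$ & $3.75$\\
$(1,2/5)$ & $78/25$ & $4.506$ & $(1,3/5)$ & $117/40$ & $3.62$\\
$(1,1)$ & $39/10$ & $5.07$ & $(1,1)$ & $27/8$ & $3.79$\\
\hline
\end{tabular}
\caption{Values at the vertices (decimals rounded down)}
\label{table:vertices}
\end{center}
\end{table}

The vectors $\E[F(\lambda)\lambda]$, for odd functions $F$ with
$|F|\le1$, form a compact convex set with support function
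$\E|p\cdot\lambda|$. By~\eqref{eq:support}, for each $x$ there is such a
function $F_x$ with $\E[F_x(\lambda)\lambda]=x/\sqrt2$. Alice outputs a
sign of mean $F_x(\lambda)$. Charlie does the same with an odd function
$F'_z$ such that $\E[F'_z(\lambda')\lambda']=7z/(8\sqrt2)$.

Bob computes $n_k=|\lambda_k\lambda'_k|$. These numbers are at most $1$
and their sum is at most $1+\frac58+\frac38=2$. Hence $n$ lies in the
cuboctahedron whose vertices are the permutations of $(\pm1,\pm1,0)$. By
a rule that depends only on $n$, he draws a vertex $e$ with mean $n$. He
outputs $b_k=e_k\sgn(\lambda_k\lambda'_k)$ at the two places where
$e_k\ne0$, and fills the third place according to~\eqref{eq:parity}.
Thus, for some functions $d_k$,
\[
\E[b_k|\lambda,\lambda']=\lambda_k\lambda'_k
+d_k(n)\sgn(\lambda_i\lambda_j\lambda'_i\lambda'_j),
\qquad\{i,j,k\}=\{1,2,3\}.
\]
This vanishes when averaged over the signs of either source, so $b_k$,
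$ab_k$ and $cb_k$ have mean zero. So do $a$, $c$ and $ac$, because $F_x$
and $F'_z$ are odd. Finally, the second term is even in $\lambda$ and
contributes nothing to $\E[acb_k]$, which equals $\frac7{16}x_kz_k$.
\end{proof}

Without the independence requirement, a fixed measurement is easier
still to simulate. All three participants can share a uniformly random
$b$, after which Alice and Charlie need only simulate a rotated copy of
$\rho_V$. This works for every $V\le v_*$. To obtain a Bell violation
from local Werner states in this scheme, we must therefore give Bob a
choice.

\section{Inside Bob's light cone}\label{sec:choice}

What does Bob gain from choosing his frames? Suppose that each of his
qubits carried a value for every direction, with opposite values for
opposite directions, and that $b_k$ were the product of the values for
$u_k$ and $w_k$. Replacing $(u_1,u_2,u_3)$ by $(u_2,u_1,-u_3)$ would then
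reverse the sign of $b_1b_2b_3$, contradicting~\eqref{eq:parity}. This is
the argument of Asher Peres~\cite{peres} and N.~David
Mermin~\cite{mermin}. As it stands, it is open to the objection
of~\cite{bm}: Bob's qubits are in the same laboratory, and nothing
obliges his answers to be such products. Perfect or nearly perfect
correlations with distant particles can enforce constraints of this
kind~\cite{hr,cabello}, but ours are very noisy. We use a different
resource. At visibility $v_*$ an LHV model has nothing to spare, and this
alone forces Bob to multiply.

\begin{theorem}\label{thm:main}
There are finite sets of settings for Alice, Bob and Charlie, a linear
Bell inequality for these settings, and a number $V_0<v_*^2$, such that
$P_V$ violates the inequality for every $V>V_0$. In particular, for
$\sqrt{V_0}<v\le v_*$, the state $\rho_v$ has an LHV model, while the
swapping experiment on two copies of it has none.
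\end{theorem}

The model for $\rho_v$ covers all projective measurements by~\cite{agt},
and all general measurements by~\cite{zzbc}. Our proof uses neither the
latter result nor any numerical estimate of $v_*$.

We first fix some notation. Let $\mu$ be the uniform probability measure
on $S$ and $\ip{\cdot}{\cdot}$ the inner product of the real space
$L^2(\mu)$. A \emph{multiplier} is a bounded operator $N$ on this space
that multiplies the spherical harmonics of each degree $l$ by a real
number $N_l$; it is self-adjoint. Let $(M_\theta F)(x)$ be the average of
$F$ over the circle of angular radius $\theta$ about $x$, with $M_0$ the
identity. Then $M_\theta$ is the multiplier given by the Legendre
polynomials $P_l(\cos\theta)$, and $\theta\mapsto M_\theta F$ is
continuous in $L^2$.

Let $\mathcal F$ be the set of odd measurable functions from $S$ to
$[-1,1]$, up to null sets. It is compact and metrizable in the weak
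topology of $L^2$. We always use jointly measurable versions of random
functions, obtained for instance as limits of averages over small caps.

Our first tool is a rotation-invariant form of the best Bell inequality
for a single Werner state. Averaging over rotations is a standard device
in the study of Grothendieck constants.

\begin{lemma}\label{lem:T}
There is a multiplier $T$ with $T_1=1$ and $T_l=0$ for even $l$, such
that $\|TF\|_1\le v_*$ whenever $|F|\le1$.
\end{lemma}

\begin{proof}
By the definition of $K_G(3)$, for every $n$ there are a finite real
matrix $\Gamma$ and points $x_i,u_j\in S$ with
$\sum\Gamma_{ij}\,x_i\cdot u_j=1$ and
$|\sum\Gamma_{ij}s_it_j|\le v_*+1/n$ for all $s_i,t_j\in[-1,1]$. Put
$T^{(n)}=\sum\Gamma_{ij}M_{\theta_{ij}}$, where $\theta_{ij}$ is the
angle between $x_i$ and $u_j$. Then $T^{(n)}_1=1$. Moreover,
$\ip{F'}{T^{(n)}F}$ is the mean of $\sum\Gamma_{ij}F(gx_i)F'(gu_j)$ over
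a uniformly random rotation $g$, so $\|T^{(n)}F\|_1\le v_*+1/n$ for
$|F|\le1$.

By the addition theorem, $P_l(x\cdot u)$ is an inner product of unit
vectors in $\mathbb{R}^{2l+1}$. Grothendieck's inequality~\cite{pisier}
states that replacing the numbers $s_i,t_j$ by unit vectors increases the
bound by at most a universal factor $K_G$. Hence
$|T^{(n)}_l|\le K_G(v_*+1/n)$ for all $l$. Along a subsequence, every
$T^{(n)}_l$ converges, so the operators converge strongly to a multiplier
with bound $v_*$. Composing it with the projection onto odd functions
gives~$T$.
\end{proof}

We fix such a $T$. If Alice's mean answers are given by
$A\in\mathcal F$, then her partner's best answer in direction $u$ is the
sign of $TA(u)$. This sign will serve as an element of reality. It is
missing when $TA(u)=0$, and we need to know that this does not happen too
often.

\begin{lemma}\label{lem:ties}
Let $(A,G)$ be a random element of $\mathcal F\times\mathcal F$ such
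that, for all $p,q\in L^2(\mu)$,
\begin{equation}\label{eq:model}
\E\big[\ip Ap\ip Gq\big]
=v_*\iint p(x)\,q(u)\;x\cdot u\;d\mu(x)\,d\mu(u).
\end{equation}
Then, almost surely, $\mu\{u:TA(u)=0\}<1/3$.
\end{lemma}

We prove this lemma in Section~\ref{sec:ties}, and now deduce the
theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to find finite sets of settings on which $P_{v_*^2}$ has no
LHV model. A linear inequality then separates it from the polytope of
local distributions. Since $P_V$ is affine in $V$ and $P_0$ is local,
this inequality is violated for all $V$ above some $V_0<v_*^2$. Suppose,
then, that $P_{v_*^2}$ has a model on all finite sets of settings.

We begin by passing to a limit. Partition $S$, and the space $SO(3)^2$ of
Bob's settings, into finitely many Borel cells of diameter at most $1/n$.
Take a model for one representative of each cell, and extend it by
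rounding every setting to its representative. Let $A,C\in\mathcal F$ be
the odd parts of Alice's and Charlie's mean answers given $\Lambda$. Draw
$y$ uniformly and independently of $\Lambda$, and let $b$ be Bob's
answer. The quadruple $(A,C,y,b)$ takes values in a compact metrizable
space, so its law converges along a subsequence as $n\to\infty$. In the
limit, $y$ is uniform and independent of $(A,C)$, and~\eqref{eq:parity}
holds. Writing $\ell_u(x)=x\cdot u$, we obtain from~\eqref{eq:P} that
\[
\E\big[\ip Ap\ip Cq\,\varphi(y)\,b_k\big]
=v_*^2\,\E\big[\varphi(y)\ip{p}{\ell_{u_k}}\ip{q}{\ell_{w_k}}\big]
\]
for all $p,q\in L^2(\mu)$ and all continuous $\varphi$.

Let $q$ run through an orthonormal basis of spherical harmonics, replace
$\varphi(y)$ by $T_l\,q(w_k)\varphi(y)$ where $l$ is the degree of $q$,
and sum. The expansion of $TC(w_k)$ converges in mean square, because
$w_k$ is uniform and independent of $C$. Since $(T\ell_w)(w)=1$, we get
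\begin{equation}\label{eq:half}
\E\big[\ip Ap\,\varphi(y)\,TC(w_k)\,b_k\big]
=v_*^2\,\E\big[\varphi(y)\ip{p}{\ell_{u_k}}\big].
\end{equation}
The same operation on $p$ gives $\E[TA(u_k)\,TC(w_k)\,b_k]=v_*^2$. On the
other hand, $u_k$ and $w_k$ are independent and uniform given $(A,C)$, so
\[
\E\big|TA(u_k)\,TC(w_k)\big|=\E\big[\|TA\|_1\|TC\|_1\big]\le v_*^2 .
\]
Comparing the two, we find that almost surely
\begin{equation}\label{eq:forced}
TA(u_k)\,TC(w_k)\,b_k\ge0\qquad(k=1,2,3).
\end{equation}
In other words, Bob must output the product of the two signs whenever
both are defined.

Multiplying the three inequalities and using~\eqref{eq:parity} gives
\[
\prod_kTA(u_k)\cdot\prod_kTC(w_k)\le0 .
\]
The substitution $(u_1,u_2,u_3)\mapsto(u_2,u_1,-u_3)$ preserves the law
of $(A,C,y)$ and reverses the sign of the left-hand side, since $TA$ is
odd. The left-hand side is therefore almost surely zero. Given $(A,C)$,
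its two factors are independent, so one of them vanishes for almost every
frame. By the union bound, almost surely
\begin{equation}\label{eq:third}
\mu\{TA=0\}\ge1/3\qquad\text{or}\qquad\mu\{TC=0\}\ge1/3 .
\end{equation}

Now let $G$ be the odd part of the random function
\[
u\mapsto v_*^{-1}\,\E\big[TC(w_1)\,b_1\;\big|\;A,\,C,\,u_1=u\big].
\]
We have $|G|\le\|TC\|_1/v_*\le1$. Equation~\eqref{eq:half} with
$\varphi(y)=q(u_1)$ shows that $(A,G)$ satisfies~\eqref{eq:model} for
continuous $q$, and hence for all $q$. By Lemma~\ref{lem:ties}, the first
alternative in~\eqref{eq:third} has probability zero. Exchanging Alice
and Charlie shows the same for the second, a contradiction.
\end{proof}

\section{Missing elements of reality}\label{sec:ties}

Could an optimal model leave a third of the directions without a value?
For measurements in a plane it can. There the optimal inequality is that
of Clauser, Horne, Shimony and Holt~\cite{chsh,agt}, and of the two
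combinations $a_0+a_1$ and $a_0-a_1$ of Alice's answers, one always
vanishes. Lemma~\ref{lem:ties} must therefore use the geometry of the
sphere. The relevant fact is that the directions at a given angle from
$u$ form a \emph{connected} set. We will show that if $TA(u)=0$, then $A$
cannot change sign on the circles about $u$ that $T$ uses, and that the
sphere has too little room for so many circles of constant sign.

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
Put $Z=\{TA=0\}$, so that $Z=-Z$, and let $G_0=\sgn(TA)$, with $G_0=0$ on
$Z$. Suppose that $\mu(Z)\ge1/3$ with positive probability.

Expanding in spherical harmonics, we see from~\eqref{eq:model} that
\begin{equation}\label{eq:trace}
\E\ip{G}{NA}=v_*N_1\qquad\text{for every multiplier }N.
\end{equation}
With $N=T$, Lemma~\ref{lem:T} gives $\ip{G}{TA}=\|TA\|_1=v_*$ almost
surely, so $G=G_0$ outside $Z$. If $G'$ is any function with $|G'|\le1$
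that equals $G_0$ outside $Z$, then
$v_*=\ip{TG'}{A}\le\|TG'\|_1\le v_*$. Hence
\begin{equation}\label{eq:best}
A\cdot TG'=|TG'|\qquad\text{almost everywhere.}
\end{equation}

\medskip\noindent\emph{Step 1: $T$ is given by a finite measure.}
Let $|\xi|\le\one_Z$. Averaging~\eqref{eq:best} over $G'=G_0\pm\xi$
gives
\[
|T\xi|\le A\cdot TG_0=|TG_0|.
\]
For $0<r<1$, let $\Pi_r$ be the multiplier with eigenvalues $r^l$. Its
kernel is the Poisson kernel, which is continuous and positive. So
$|\Pi_rT\xi|\le\Pi_r|TG_0|$ at every point. The operator $\Pi_rT$ has the
continuous odd kernel
$\kappa_r(x\cdot u)=\sum_l(2l+1)r^lT_lP_l(x\cdot u)$. For a given $x$,
choose $\xi(u)=\one_Z(u)\sgn\kappa_r(x\cdot u)$. In terms of the signed
measure $df_r=\kappa_r(\cos\theta)\sin\theta\,d\theta$ on $[0,\pi/2]$,
the result is
\begin{equation}\label{eq:smooth}
\int M_\theta\one_Z\;d|f_r|(\theta)\le\Pi_r|TG_0| .
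\end{equation}
Integration over $S$ gives $\mu(Z)\|f_r\|\le v_*$, where $\|\cdot\|$ is
the total variation. As $f_r$ is not random, our supposition yields
$\|f_r\|\le3v_*$.

Choose a sequence $r\to1$ along which $f_r$ and $|f_r|$ converge weakly.
Let $f$ be the limit of $f_r$, and write $df=\tau\,d\nu$ with $\nu=|f|$
and $\tau(\theta)=\pm1$. For odd $F$ we have
$\Pi_rTF=\int M_\theta F\,df_r$, and therefore
\begin{equation}\label{eq:f}
TF=\int M_\theta F\,df(\theta),\qquad
\int\cos\theta\,df(\theta)=1,\qquad\|f\|\le3v_* .
\end{equation}
The limit of $|f_r|$ dominates $\nu$. Testing~\eqref{eq:smooth} against
nonnegative functions thus gives, almost surely,
\begin{equation}\label{eq:Phi}
\Phi:=\int M_\theta\one_Z\;d\nu(\theta)\le|TG_0|=A\cdot TG_0 .
\end{equation}
In particular, $|A|=1$ where $\Phi>0$. Also
$\int\ip{M_\theta\one_Z}{\one_{\{\Phi=0\}}}\,d\nu=0$. So for $\nu$-almost
every $\theta$,
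\begin{equation}\label{eq:pm}
A(x)=\pm1\quad\text{for almost every pair $(u,x)$ at angle $\theta$ with
$u\in Z$.}
\end{equation}

\medskip\noindent\emph{Step 2: $A$ is constant on circles about points of
$Z$.}
The idea is that a change of sign on such a circle is detected by a
rotation of small angle $s$ with probability of order at least $s$,
whereas the quantum correlations allow only order $s^2$.

For $0<s\le1$, let $h_s$ be a uniformly random rotation conditioned to
have angle at most $s$. Let $(N^sF)(x)$ be the mean of $F(h_sx)$. The
operator $N^s$ is an average of the $M_\theta$ with $\theta\le s$, so
$N^s_1\ge\cos s$. Put $\omega=|TG|$. By~\eqref{eq:best},
$\omega=A\cdot TG$ and $\omega A=TG$. Equation~\eqref{eq:trace} then
gives
\begin{equation}\label{eq:quadratic}
\E\ip{\omega}{1-A\cdot N^sA}
=\E\ip{G}{TA}-\E\ip{G}{TN^sA}\le v_*(1-\cos s)\le s^2 .
\end{equation}
Since $G=G_0+\one_ZG$, Equations~\eqref{eq:f} and~\eqref{eq:Phi} imply
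\begin{equation}\label{eq:omega}
\omega\ge\int\Big(M_\theta\one_Z
+\tau(\theta)\,A\cdot M_\theta(\one_ZG)\Big)\,d\nu(\theta).
\end{equation}

Fix a pole $o\in S$ and a meridian, and let $x_\theta$ be the point of
the meridian at angle $\theta$ from $o$. For a uniformly random rotation
$g$, independent of $h_s$, the pair $(go,gx_\theta)$ is uniform among
pairs at angle $\theta$. Given $g$, the rotation $gh_sg^{-1}$ has the
same law as $h_s$. Hence~\eqref{eq:omega} bounds
$\ip{\omega}{1-A\cdot N^sA}$ from below by the $\nu$-integral of the
mean, over $g$ and $h_s$, of the nonnegative quantity
\[
\one_Z(go)\,\big[1+\tau(\theta)A(gx_\theta)G(go)\big]
\big[1-A(gx_\theta)A(gh_sx_\theta)\big].
\]
Fix $\epsilon=\pm1$. For given $A$, $G$ and $\theta$, define
\begin{align*}
Z_\epsilon&=\{u\in Z:\ \epsilon\,\tau(\theta)\,G(u)\ge0\},\\
D(s)&=\Pr_{g,h_s}\big[go\in Z_\epsilon,\ A(gx_\theta)=\epsilon,\
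A(gh_sx_\theta)=-\epsilon\big].
\end{align*}
On the event defining $D(s)$, the quantity above is at least $2$. So
\begin{equation}\label{eq:D}
\E\int D(s)\,d\nu\le s^2 .
\end{equation}

Next we replace $h_s$ by the rotation $R_s$ of angle $s$ about $o$, which
moves points along the circle. Let
\[
J_s(u)=\Pr_g\big[A(gx_\theta)=\epsilon,\ A(gR_sx_\theta)=-\epsilon
\;\big|\;go=u\big].
\]
Then $\int_{Z_\epsilon}J_s\cdot N^s\one_{Z_\epsilon}\,d\mu$ is the
probability that
\[
go\in Z_\epsilon,\qquad gh_so\in Z_\epsilon,\qquad
A(gx_\theta)=\epsilon,\qquad A(gR_sx_\theta)=-\epsilon .
\]
On this event, $A(gh_sx_\theta)=\pm1$ by~\eqref{eq:pm}. If the value is
$-\epsilon$, the event defining $D(s)$ occurs. If it is $\epsilon$, the
same event occurs with $g'=gh_s$ and $h'=h_s^{-1}R_s$ in place of $g$ and
$h_s$. Here $g'$ is uniform and independent of $h'$, and $h'$ has angle
at most $2s$. The rotations of angle at most $s$ have measure
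$(s-\sin s)/\pi$, and $2s-\sin2s\le8(s-\sin s)$. So the law of $h'$ is at
most eight times that of $h_{2s}$. For $s\le1/2$, we conclude
from~\eqref{eq:D} that
\[
\E\int d\nu\int_{Z_\epsilon}J_s\cdot N^s\one_{Z_\epsilon}\,d\mu
\le\E\int\big(D(s)+8D(2s)\big)\,d\nu\le33s^2 .
\]

Divide by $s$ and sum over $s=2^{-j}$, $j\ge1$. The sum is finite. Hence,
for almost every $(A,G,\theta)$, we have
$s^{-1}J_s\cdot N^s\one_{Z_\epsilon}\to0$ almost everywhere on
$Z_\epsilon$ along this sequence. Since
$N^s\one_{Z_\epsilon}\to\one_{Z_\epsilon}$ in $L^2$, along a subsequence
$J_s(u)/s\to0$ for almost every $u\in Z_\epsilon$.

By~\eqref{eq:pm}, $A=\pm1$ almost everywhere on the circle about such a
$u$. Therefore $t\mapsto J_t(u)$ is subadditive. It is also continuous,
by continuity of translations in $L^1$ of the circle. For every $t>0$, it
follows that along the subsequence
\[
J_t(u)=\lim J_{\lfloor t/s\rfloor s}(u)\le t\lim J_s(u)/s=0 .
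\]
The part of the circle where $A=\epsilon$ is thus invariant under all
rotations of the circle, so it is null or of full measure. This means
that $|M_\theta A(u)|=1$. The two sets $Z_\epsilon$ cover $Z$, and
$\theta\mapsto M_\theta A$ is continuous. So, almost surely,
\begin{equation}\label{eq:constant}
|M_\theta A|=1\ \text{almost everywhere on }Z,
\quad\text{for every }\theta\in\supp\nu .
\end{equation}

\medskip\noindent\emph{Step 3: there is no room for these circles.}
Fix $A$ satisfying~\eqref{eq:constant} and $\mu(Z)\ge1/3$. Let
$\beta=\max\supp\nu$ and $U=\{u\in Z:M_\beta A(u)=1\}$. Up to a null set,
$Z$ is the disjoint union of $U$ and $-U$, so $\mu(U)\ge1/6$.

Circles of opposite signs cannot cross, in the following sense. Let
$\theta\in\supp\nu$, and let $X$ be a set on which $M_\theta A=-1$. Then
$\ip{A}{M_\theta\one_X}=-\ip{1}{M_\theta\one_X}$, so $A=-1$ where
$M_\theta\one_X>0$. Likewise $A=1$ where $M_\beta\one_U>0$. Hence
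$\ip{\one_X}{M_\theta M_\beta\one_U}=0$. By the spherical law of cosines,
$M_\theta M_\beta$ is an average of the $M_t$ under a probability measure
whose support is $[\beta-\theta,\beta+\theta]$. By continuity and
nonnegativity,
\begin{equation}\label{eq:cross}
\ip{\one_X}{M_t\one_U}=0\qquad
\text{for }\beta-\theta\le t\le\beta+\theta .
\end{equation}

Take $\theta=\beta$ and $X=-U$. Then almost every pair of points of $U$
is at angle at most $\pi-2\beta$. Up to a null set, $U$ therefore lies in
a cap of that radius, whose measure is $\cos^2\beta$. It follows that
\begin{equation}\label{eq:beta}
\cos\beta\ge1/\sqrt6>0.4,\qquad\text{and so}\qquad\beta<2\pi/5 .
\end{equation}

We claim that $\ip{\one_Z}{M_\beta\one_Z}>0$. This is clear if $\beta=0$.
Otherwise we use the spindle of Leo and William Moser~\cite{moser}, with
the averaging argument of~\cite{lr}. Glue two equilateral spherical
triangles of side $\beta$ along an edge. The angle $d$ between the two
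tips satisfies $\cos(d/2)\cos(\beta/2)=\cos\beta$, so
$\beta\le d\le2\beta$. A rotation about one tip can move the other by any
angle up to $2\min\{d,\pi-d\}$, which is at least $\beta$
by~\eqref{eq:beta}. Choose the rotation that moves it by exactly $\beta$.
The figure and its image have seven vertices, and any three of them
include a pair at angle $\beta$. Indeed, the common tip is at angle
$\beta$ from all but the two far tips, which are at angle $\beta$ from
each other, and the other six vertices form two equilateral triangles. If
the claim were false, a randomly rotated copy of the seven vertices would
almost surely have at most two of them in $Z$. This would give
$\mu(Z)\le2/7<1/3$.

By the claim and antipodal symmetry,
$W=\{u\in Z:M_\beta\one_U(u)>0\}$ has positive measure. For any
$\theta\in\supp\nu$, apply~\eqref{eq:cross} with
$X=W\cap\{M_\theta A=-1\}$ and $t=\beta$. It shows that $X$ is null, so
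$M_\theta A=1$ almost everywhere on $W$ by~\eqref{eq:constant}. But $TA$
vanishes on $W$, and so
\[
0=\ip{\one_W}{TA}=\mu(W)\int df .
\]
Thus $f$ has total mass zero. Equations~\eqref{eq:f}
and~\eqref{eq:beta} now give
\[
1=\int\Big(\cos\theta-\frac{1+\cos\beta}{2}\Big)\,df(\theta)
\le\frac{1-\cos\beta}{2}\,\|f\|\le0.3\cdot3v_*<1 ,
\]
which is the desired contradiction.
\end{proof}

\section{Discussion and conclusion}

Whether a swapping experiment refutes local realism depends on the
freedom given to the middle participant. When his measurement is fixed,
local Werner states always give local correlations, and up to $V=7/16$
even independent hidden variables suffice. When he can choose among Bell
measurements, some local Werner states give correlations that no LHV
model reproduces. In that case each source has a local model. So does
every state that Bob's measurement leaves to Alice and Charlie, since its
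visibility $v^2$ is below Werner's value of $1/2$. These models cannot be
combined into one.

The argument respects both of the cautions in~\cite{bm}. Bob's outcome is
part of the data, and he may compute it in any way from hidden variables
shared by all three participants. The product rule~\eqref{eq:forced} for
his two particles is derived from the statistics that the experiment
tests. Since every bilocal model is an LHV model, Theorem~\ref{thm:main}
also answers the activation question of~\cite{gmtrb} in the two-source
network, provided that Bob has an input.

Our proof has a clear limitation. It proceeds by compactness, and gives
no explicit inequality, no bound on the number of settings and no lower
bound on $v_*^2-V_0$. It settles a question of principle, and an
experimental proposal would need all three. Two further questions remain.
For a fixed Bell measurement, the bilocality threshold now lies between
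$7/16$ and $1/2$, and we do not know its value. We also do not know
whether Theorem~\ref{thm:main} survives when Alice and Charlie are merged
into one participant. Their particles would then lie in the same light
cone, and the answer for one could depend on the measurement performed on
the other.

\end{document}
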